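\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem*{MainTheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\rn}{\mathrm{rn}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rees}[1]{\mathcal{R}(#1)}
\newcommand{\bq}{\mathbb{Q}}

\begin{document}

\title{Integral degree, reduction numbers and exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giral and Planas-Vilanova showed that the integral degree of a
noetherian ring containing $\bq$ exceeds by one the supremum of the
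reduction numbers of its regular ideals with a principal reduction. This
is proved here from the definitions and the rule $e^{a+b}=e^{a}e^{b}$.
The versions for the relation type and the Castelnuovo-Mumford
regularity are obtained without Koszul homology or filter-regular
sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a noetherian ring, $K$ its total quotient ring and
$\overline{A}$ the integral closure of $A$ in $K$. Call an element of
$A$ {\em regular} if it is not a zero divisor, and an ideal regular if
it contains such an element. An element $x$ of a regular ideal $I$
generates a {\em principal reduction} of $I$ when $I^{n+1}=xI^{n}$ for
some $n\geq 0$. Then $x$ divides a power of a regular element, so it is
regular. The first such $n$ is the {\em reduction number} $\rn(I)$. It
does not depend on $x$ (Huckaba \cite{huckaba1}; see
Remark~\ref{indep} for a proof). For $b\in\overline{A}$, write
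$\id_{A}(b)$ for the lowest degree of a monic polynomial over $A$
vanishing at $b$. The {\em integral degree} of $A$ is
\[
\ud_{A}(\overline{A})=\sup\{\id_{A}(b)\mid b\in\overline{A}\},
\]
which may be infinite.

When $\overline{A}$ is a finite $A$-module, D'Anna, Guerrieri and
Heinzer bounded $\rn(I)$ by means of its number of generators
(\cite{dgh2}, Corollary~5.2). Giral and Planas-Vilanova then introduced
the integral degree, studied further in \cite{gopp}, and found the exact
bound (\cite{gp}, Theorem~7.1). Our aim is a simpler proof of their
result:

\begin{MainTheorem}
If $A$ is a noetherian ring containing $\bq$, then
\[
\ud_{A}(\overline{A})=1+\sup\nolimits_{I}\rn(I),
\]
where $I$ runs over the regular ideals of $A$ with a principal
reduction.
\end{MainTheorem}

The proof in \cite{gp}, the only earlier one we know of, is brief but
calls on three auxiliary results. These are the criterion for
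integrality by faithful modules, that is, the determinant trick
(\cite{gp}, Proposition~6.1); a lemma on two-generated ideals
(\cite{gp}, Lemma~6.4); and the theorem that, over $\bq$, the ideal
$I^{d}$ is generated by the $d$-th powers of the elements of $I$. The
last one is the decisive step, and is quoted there from Bourbaki (see
also \cite{akl}).

We quote none of them. As in \cite{gp}, we use the ideals $(x,y)$ for
one inequality and the module $V=x^{-1}I$ for the other. However, we
stay inside the algebra $A[V]$, the classical blow-up of $I$
(cf.\ \cite{lipman}). There both invariants record the point at which a
chain of powers stops, and integrality comes from the chain condition.
The passage from powers to products is read off from the lowest term of
$\prod_{i}(e^{v_{i}T}-1)$, with no multinomial expansion or cancellation
of terms to check. This device is not claimed as new. It is the
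generating function form of the polarization identity of Mazur and
Orlicz, and Thomas expands the same product with shift operators in
place of exponentials (\cite{thomas}, Section~3).

It is also shown in \cite{gp}, Remark~7.2, that the theorem holds with
the relation type of $I$, or one plus the regularity of its Rees
algebra, in place of $1+\rn(I)$. That deduction goes through
Sections~3--5 of \cite{gp}, which use Koszul homology, filter-regular
sequences and a theorem of Trung. Here each version takes one short
argument.

Section~\ref{idrn} contains the whole proof of Theorem~\ref{main},
followed by an example on the hypothesis $A\supset\bq$.
Section~\ref{rtreg} treats the two other versions. Rings are nonzero,
commutative and unital, and $A$ counts as an ideal of itself.

\section{Reduction number and integral degree}\label{idrn}

We first restate the definitions. If $V$ is an $A$-submodule of $K$
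containing $1$, the chain $A=V^{0}\subset V\subset V^{2}\subset\cdots$
has union $A[V]$, and it is constant as soon as two consecutive terms
agree. Taking $V=x^{-1}I$, with $x$ a regular element of an ideal $I$,
we get
\begin{equation}\label{one}
I^{n+1}=xI^{n}\iff V^{n}=A[V].
\end{equation}
Taking $V=A+Ab$, with $b\in K$, we get
\begin{equation}\label{two}
b\in\overline{A}\mbox{ and }\id_{A}(b)\leq n+1
\iff A+Ab+\cdots+Ab^{n}=A[b].
\end{equation}

\begin{Theorem}\label{main}
If $A$ is a noetherian ring containing $\bq$, then
\[
\ud_{A}(\overline{A})=1+\sup\nolimits_{I}\rn(I),
\]
where $I$ runs over the regular ideals of $A$ with a principal
reduction.
\end{Theorem}

\begin{proof}
Let $b=y/x\in\overline{A}$, with $x,y\in A$ and $x$ regular. For
$I=(x,y)$, the right-hand sides of \eqref{one} and \eqref{two} coincide.
So $(x)$ is a reduction of $I$ and $\id_{A}(b)=1+\rn(I)$. This gives the
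inequality $\leq$.

For the other one, we may assume that $\ud_{A}(\overline{A})=n+1$ is
finite. Let $(x)$ be a reduction of a regular ideal $I$, let $V=x^{-1}I$
and let $v\in V$. By \eqref{one}, $A[V]$ is a finite module over the
noetherian ring $A$, hence so is $A[v]$. By \eqref{two}, $v$ lies in
$\overline{A}$, and therefore $A[v]=A+Av+\cdots+Av^{n}\subset V^{n}$.
Since $A\supset\bq$, all the coefficients of
$e^{vT}=\sum_{j\geq 0}v^{j}T^{j}/j!\in K[[T]]$ lie in $V^{n}$. Now, for
$v_{0},\ldots,v_{n}\in V$, the series
\[
(e^{v_{0}T}-1)\cdots(e^{v_{n}T}-1)
=v_{0}\cdots v_{n}\,T^{n+1}+\mbox{higher terms}
\]
is a sum of series $\pm e^{vT}$ with $v\in V$, because
$e^{vT}e^{wT}=e^{(v+w)T}$. Hence $v_{0}\cdots v_{n}\in V^{n}$. Thus
$V^{n+1}=V^{n}$, that is, $\rn(I)\leq n$.
\end{proof}

For completeness, we check that $\rn(I)$ is well defined.

\begin{Remark}\label{indep}
If $(x)$ and $(z)$ are reductions of a regular ideal $I$ and
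$I^{n+1}=xI^{n}$, then $I^{n+1}=zI^{n}$.
\end{Remark}

\begin{proof}
For large $m$, $x^{m}I^{n+1}=I^{m+n+1}=zI^{m+n}=x^{m}zI^{n}$. Cancel
$x^{m}$.
\end{proof}

The rational numbers were used only to form $e^{vT}$. They cannot be
replaced by an arbitrary infinite field, as we see by adapting a
standard inseparable extension (cf.\ \cite{gopp}, Section~4).

\begin{Example}
For every prime $p$, the equality of Theorem~\ref{main} fails for some
noetherian domain containing an infinite field of characteristic $p$.
\end{Example}

\begin{proof}
Let $a,b,t$ be indeterminates, $L=\mathbb{F}_{p}(a,b)$,
$k=\mathbb{F}_{p}(a^{p},b^{p})$ and $A=k+tL[t]$. Then $A$ is finite over
$k[t]$, hence noetherian, and $\overline{A}=L[t]$. The $p$-th power of
every element of $L[t]$ lies in $A$, so $\ud_{A}(\overline{A})\leq p$.
Let $I=(t,at,bt)$ and $V=t^{-1}I$. Then
$V^{n}=\sum_{i+j\leq n}ka^{i}b^{j}+tL[t]$ and $A[V]=L[t]$. The monomials
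$a^{i}b^{j}$ with $0\leq i,j<p$ form a $k$-basis of $L$, and
$a^{p},b^{p}\in k$. So $V^{n}=A[V]$ exactly when $n\geq 2p-2$. By
\eqref{one}, $1+\rn(I)=2p-1>p$.
\end{proof}

\section{Relation type and Castelnuovo-Mumford regularity}\label{rtreg}

In this section $A$ is any noetherian ring, $I=(x,y_{1},\ldots,y_{s})$
is a regular ideal with reduction $(x)$, and $r=\rn(I)$. We write
$R=\rees{I}=\bigoplus_{n\geq 0}I^{n}t^{n}$ for the Rees algebra and
$R_{+}$ for its ideal of positive degrees. The two propositions below
are known (see \cite{dgh1}, \cite{huckaba2}, \cite{trung} and
\cite{gp}, Theorem~5.3 and Lemma~6.4). We prove them directly, by
standard means.

Let $Q$ be the kernel of the map $A[X,Y_{1},\ldots,Y_{s}]\to R$ given by
$X\mapsto xt$ and $Y_{i}\mapsto y_{i}t$. The {\em relation type}
$\rt(I)$ is the least $m\geq 1$ such that $Q$ is generated by forms of
degree at most $m$. Any generating set of $I$ may be used in this
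definition (see \cite{gp}, Section~3).

\begin{Proposition}\label{rt}
One has $\rt(I)\leq r+1$, with equality if $I=(x,y)$.
\end{Proposition}

\begin{proof}
Let $Q'$ be the ideal generated by the forms in $Q$ of degree at most
$r+1$. As $I^{r+1}=xI^{r}$, every form $F$ of degree $m\geq r+1$ is
congruent modulo $Q'$ to $XG$, for some form $G$ of degree $m-1$. If
$F\in Q$, then $G\in Q$, because $x$ is regular. Induction on $m$ gives
$Q=Q'$.

Now let $I=(x,y)$. Equality is clear if $r=0$, so let $r\geq 1$. As
$y^{r+1}\in xI^{r}$, there is a form $F(X,Y)\in Q$ of degree $r+1$ with
$F(0,1)=1$. If $\rt(I)\leq r$, then $F=XG_{1}+YG_{2}$ with
$G_{1},G_{2}\in Q$ forms of degree $r$. Then $G_{2}(0,1)=1$, so
$y^{r}\in xI^{r-1}$ and $I^{r}=xI^{r-1}$, against the minimality of $r$.
\end{proof}

The {\em Castelnuovo-Mumford regularity} of $R$ is
$\reg(R)=\max\{n+i\mid H^{i}_{R_{+}}(R)_{n}\neq 0\}$. We use one basic
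fact about local cohomology: if $R_{+}$ has the same radical as $uR$,
with $u$ homogeneous, then the graded modules $H^{i}_{R_{+}}(R)$ are the
cohomology of the \v{C}ech complex $0\to R\to R[u^{-1}]\to 0$, with $R$
in position zero (see \cite{bs}).

\begin{Proposition}\label{reg}
One has $\reg(\rees{I})=r$.
\end{Proposition}

\begin{proof}
Put $u=xt$ and $V=x^{-1}I$. Then $R_{+}^{r+1}\subset uR\subset R_{+}$,
and the \v{C}ech complex is the inclusion
\[
R=\bigoplus_{n\geq 0}V^{n}u^{n}\ \subset\
\bigoplus_{n\in\mathbb{Z}}A[V]u^{n}=R[u^{-1}].
\]
So $H^{i}_{R_{+}}(R)=0$ for $i\neq 1$ and, by \eqref{one},
$H^{1}_{R_{+}}(R)_{n}\neq 0$ exactly when $n\leq r-1$.
\end{proof}

\begin{Corollary}[\cite{gp}, Remark~7.2]
If $A$ is a noetherian ring containing $\bq$, then
\[
\ud_{A}(\overline{A})=\sup\nolimits_{I}\rt(I)
=1+\sup\nolimits_{I}\reg(\rees{I}),
\]
with $I$ as in Theorem~\ref{main}. Both here and in that theorem,
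two-generated ideals suffice.
\end{Corollary}

\begin{proof}
By Propositions~\ref{rt} and \ref{reg} and Theorem~\ref{main},
\[
\rt(I)\leq 1+\rn(I)=1+\reg(\rees{I})\leq\ud_{A}(\overline{A}).
\]
If $y/x\in\overline{A}$ and $I=(x,y)$, the first three terms all equal
$\id_{A}(y/x)$, by Proposition~\ref{rt} and the first paragraph of the
proof of Theorem~\ref{main}.
\end{proof}

\end{document}
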